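# Exact Tau Functions and Contact Terms in Blowup Formulae of ADE Quiver Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takasaki conjectured that the blowup factor of twisted $SU(N)$ gauge theory, with many 2-observables on the exceptional divisor, is a tau function of the Toda hierarchy whose Gaussian part consists of the contact terms. We prove a stronger statement for instanton partition functions. Take any ADE quiver with unitary gauge groups of arbitrary ranks and arbitrary fundamental matter. In the $\Omega$-background $(\epsilon_1,\epsilon_2)=(\hbar,0)$, its multi-time blowup function is exactly a tau function of the homogeneous Kac–Wakimoto hierarchy of the quiver. This fails whenever $\epsilon_1\epsilon_2\neq0$. We also compute the tau function explicitly from the quantum Seiberg–Witten curve, by realizing wall-crossing on the blowup in a loop group. Takasaki's formula is the case of one vertex and $\hbar=0$.

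## 1. Introduction

In the $u$-plane description of topologically twisted $\mathcal N=2$ gauge theories [1, 2, 3], blowing up a point multiplies the integrand by a universal factor. For $SU(2)$ this is the factor of Fintushel and Stern [4]. Mariño and Moore [2] related its $SU(N)$ version to the Toda chain. Takasaki [5] placed arbitrarily many 2-observables on the exceptional divisor, with couplings $t_n$, and conjectured that the resulting factor

$$\exp\Big(-\sum_{m,n}\mathcal C_{mn}t_mt_n\Big)\,\Theta\Big(\sum_n t_nv_n\Big)\tag{1}$$

is a tau function of the Toda lattice hierarchy. The contact terms $\mathcal C_{mn}$ should then be residues on the Seiberg–Witten curve, and also second derivatives of the prepotential. His evidence was modular covariance.

Much is now known for a single gauge group without gravitational background. Edelstein, Gómez-Reino and Mariño [6] expressed (1) through a hyperelliptic sigma function. Nakajima and Yoshioka [7] derived the form (1) from instanton counting. Marshakov and Nekrasov [8] identified the prepotential with higher couplings as a Whitham tau function.

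Less is known in the $\Omega$-background. Nekrasov and Okounkov [9] found a Toda equation for their dual partition function. Bonelli, Gavrylenko, Majtara and Tanzini [10] showed that at $\epsilon_2=0$ the $SU(2)$ blowup factor with one time is a Painlevé tau function, and listed higher ranks and quivers among the open problems. Nakajima and Yoshioka [11] gave a wall-crossing algorithm for general insertions but did not solve it. Li, Liu and Shi [12] evaluated a non-equivariant rank one case. A Hirota hierarchy also figures in a recent preprint on five-dimensional super Yang–Mills theory [13], whose full text was not available to us.

The purpose of this paper is to treat all times, all ranks and all ADE quivers, exactly in $\hbar$. Theorem 1 identifies the hierarchy and the backgrounds in which it holds. Theorem 2 identifies the solution.

Several ingredients are borrowed. The limit $\epsilon_2\to0$ of the blowup formula is used as in [10]. The link between ADE Coulomb gases and bilinear equations comes from conformal matrix models [14]. The quantum curves are those of Nekrasov, Pestun and Shatashvili [15].

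## 2. Blowup formula with many 2-observables

Fix an oriented ADE diagram with vertices $1,\dots,r$, labelled so that every arrow $i\to j$ has $i<j$. On its root lattice $Q$ put

$$\langle\alpha_i,\alpha_j\rangle=\delta_{ij}-\#\{i\to j\},\qquad(\gamma,\gamma')=\langle\gamma,\gamma'\rangle+\langle\gamma',\gamma\rangle .$$

The gauge group is $\prod_iU(N_i)$, and $N=\sum N_i\alpha_i$. Each arrow carries a bifundamental hypermultiplet. Since the diagram is a tree, its mass can be absorbed in the Coulomb moduli $a_{i\nu}$, which we keep generic.

We use $Q$-valued torus characters $A=\sum A_i\alpha_i$ and set $\langle A,B\rangle=\sum\langle\alpha_i,\alpha_j\rangle A_i^\vee B_j$. The Euler class is $\mathrm e(\sum n_ve^v)=\prod v^{n_v}$. For $f=(f_i)$, the symbols $\operatorname{tr}_Af$ and $\det_Af$ denote the sum and product of $f_i(v)$ over the weights $v$ of all $A_i$, with multiplicity.

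Put $s_j=e^{\epsilon_j}$ and $W_i=\sum_\nu e^{a_{i\nu}}$. For framed sheaves $E_i$ let $V_i=H^1(E_i(-\ell_\infty))$, and define

$$E_0=W-(1-s_1)(1-s_2)V,\qquad T(V)=\frac{\langle W,W\rangle-\langle E_0,E_0\rangle}{(1-s_1)(1-s_2)} .\tag{2}$$

The partition function on $\mathbb C^2$ is the sum over torus-fixed sheaves

$$Z(\epsilon_1,\epsilon_2;a;w)=\sum\frac{\det_V(\varsigma w)}{\mathrm e(T(V))},\qquad w_i(x)=\sum_{n\ge0}w_{i,n}x^n .$$

The signs $\varsigma_i=(-1)^{\langle N,\alpha_i\rangle}$ are a convention. The $w_{i,n}$ are indeterminates, and the degree in $w$ is the instanton number. The choice $w_i=\Lambda_i\prod_f(x-m_{if})\,e^{\sigma_i(x)}$ gives fundamental matter and higher Casimir couplings. All identities below are identities of formal series.

Now blow up the origin, with exceptional curve $C$, and keep the definitions of $V$ and (2). Put $U_i=\chi(C,E_i\otimes\mathcal O_C(C))$. The rank $k\in Q$ of $U$ is the flux through $C$. By Riemann–Roch, $\operatorname{tr}_{U_i}x^n$ is the 2-observable $n!\int_C\mathrm{ch}_{n+1}(E_i)$ plus lower ones.

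The two fixed points of $C$ have cotangent weights $(\epsilon_1,\epsilon_2-\epsilon_1)$ and $(\epsilon_1-\epsilon_2,\epsilon_2)$. Localization gives the fibres of $E$ at these points, and the virtual tangent character:

$$E^{(1)}=E_0-s_2(1-s_1)U,\qquad E^{(2)}=E_0-s_1(1-s_2)U,\tag{3}$$

$$\hat T=T(V)-(s_1s_2)^{-1}\langle U,E_0\rangle-\langle U,U\rangle .\tag{4}$$

Introduce the times through a Cartan-valued series $\xi(x)$ with components $\xi_i=(\alpha_i,\xi)=\sum_{n\ge1}t_{i,n}x^n$. Define

$$\hat Z_k(t)=\sum_{\operatorname{rk}U=k}\frac{\det_V(\varsigma w)\,e^{\operatorname{tr}_U\xi}}{\mathrm e(\hat T)},\qquad \mathcal B_k(t)=\lim_{\epsilon_2\to0}\frac{\hat Z_k(t)}{Z}.\tag{5}$$

We call $\mathcal B$ the blowup function and write $\hbar=\epsilon_1$, $s=e^\hbar$. The existence of the limit is part of Theorem 1.

A fixed point is a sum of sheaves $I_{i\nu}(-k_{i\nu}C)$, where $I_{i\nu}$ is a monomial ideal given by two partitions $\lambda^{(1)}_{i\nu},\lambda^{(2)}_{i\nu}$, one in each chart [7]. With $\mathbf k=(k_{i\nu})$ and $|\mathbf k|=\sum k_{i\nu}\alpha_i$,

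$$U=\sum_{i,\nu}\alpha_ie^{a_{i\nu}}\frac{s_1^{k_{i\nu}}-s_2^{k_{i\nu}}}{s_1-s_2}+(1-s_1^{-1})V^{(1)}+(1-s_2^{-1})V^{(2)} .\tag{6}$$

Here $V^{(j)}$ is the character of the boxes in chart $j$. The characters $V$ and $\hat T$ likewise split into a line bundle part and two chart parts. Hence

$$\hat Z_k=\sum_{|\mathbf k|=k}\ell_{\mathbf k}\,Z^{(1)}Z^{(2)},\qquad
\begin{aligned}Z^{(1)}&=Z(\epsilon_1,\epsilon_2-\epsilon_1;\,a+\epsilon_1\mathbf k;\,we^{\nabla_1\xi}),\\ Z^{(2)}&=Z(\epsilon_1-\epsilon_2,\epsilon_2;\,a+\epsilon_2\mathbf k;\,we^{\nabla_2\xi}),\end{aligned}\tag{7}$$

where $\nabla_j\xi(x)=\xi(x)-\xi(x-\epsilon_j)$ and $\ell_{\mathbf k}$ is the summand of (5) with empty partitions.

We need the following regularity property, familiar from [7] for one vertex.

**Lemma 1.** The coefficients of $\epsilon_1\epsilon_2\log Z$ are regular along $\epsilon_2=0$ and at $\epsilon_1=\epsilon_2=0$.

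*Proof.* Localize first with respect to the framing torus. The fixed components are products of Hilbert schemes of points, and their normal weights contain differences of the $a$'s. The contribution of a component has no pole along a line in the $\epsilon$-plane if the corresponding one-parameter group has compact fixed locus on the surface. On $\mathbb C^2$ this excludes all lines except $\epsilon_1\epsilon_2=0$. On the blowup it shows that the $\mathbf k=0$ term $Z^{(1)}Z^{(2)}$ is regular along $\epsilon_1=\epsilon_2$.

Let $f$ be the coefficient in $\log Z$ of a monomial of degree $d>0$ in $w$, and take all $\xi_i=tx$. Then

$$e^{d\epsilon_1t}f(\epsilon_1,\epsilon_2-\epsilon_1)+e^{d\epsilon_2t}f(\epsilon_1-\epsilon_2,\epsilon_2)$$

is regular along $\epsilon_1=\epsilon_2$. Its terms of orders $t^0$ and $t^1$ show that $(\epsilon_2-\epsilon_1)f(\epsilon_1,\epsilon_2-\epsilon_1)$ is regular there. So $f$ has at most a simple pole along $\epsilon_2=0$, and by symmetry along $\epsilon_1=0$. ∎

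We write $\mathcal W=\lim_{\epsilon_2\to0}\epsilon_2\log Z$, and $\delta_\eta$ for the derivative at $u=0$ along $w\mapsto we^{u\eta}$.

## 3. Multi-time tau function of the quiver

Let $\mathfrak g$ be the Lie algebra of the diagram and $\Delta$ its root system. We first recall its homogeneous hierarchy [16].

Consider families $\tau=(\tau_k[\xi])_{k\in Q}$ of power series in the times. If $\xi$ has a constant term, we put $\tau_k[\xi]=e^{(k,\xi(0))}\tau_k[\xi-\xi(0)]$. The vertex operators are

$$(X_\gamma(x)\tau)_{k+\gamma}[\xi]=(-1)^{\langle\gamma,k\rangle}e^{(\gamma,\xi(x))}\,\tau_k[\xi+\gamma\log(x-\cdot)],\qquad\gamma\in\Delta,\tag{8}$$

expanded at $x=\infty$. Let $\operatorname{Res}$ denote the coefficient of $x^{-1}$. The rule $f(x)e_\gamma\mapsto\operatorname{Res}f(x)X_\gamma(x)$ defines the level one action of $\mathfrak g((x^{-1}))$, and the root elements can be exponentiated. The Chevalley generators are $e_i=e_{\alpha_i}$ and $f_i=-e_{-\alpha_i}$. The vacuum $\mathbf 1$ has components $\delta_{k,0}$, and the stabilizer of its line is $\mathfrak g[x]$.

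A *tau function* is a solution of the Hirota equations

$$\begin{aligned}&-\operatorname{Res}\,x\sum_{\gamma\in\Delta}(X_\gamma(x)\tau)_k(t)\,(X_{-\gamma}(x)\tau)_{k'}(t')\\&\qquad=\Big[\tfrac12(k-k',k-k')+\sum_{i,n}n(t_{i,n}-t'_{i,n})(\partial_{t_{i,n}}-\partial_{t'_{i,n}})\Big]\tau_k(t)\tau_{k'}(t').\end{aligned}\tag{9}$$

For $r=1$ this is the Toda chain hierarchy, with lattice coordinate $k$.

Equation (9) says that the affine Casimir operator kills $\tau\otimes\tau$. It is therefore preserved by the loop group, in particular by multiplication with the exponential of a linear form in $t$.

Conversely, a solution with $\tau_0(0)=1$ has the form $g\mathbf 1$, where $g=1+O(x^{-1})$ is a formal loop. Indeed, suppose the first correction to $\mathbf 1$ has energy $d$. The part of (9) of bidegree $(d,0)$ says that this correction lies in $x^{-d}\mathfrak g\cdot\mathbf 1$. One removes it by an exponential and iterates.

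**Theorem 1.** For every ADE quiver and all ranks $N_i$, the limit $\mathcal B$ in (5) exists and satisfies (9). If $\epsilon_1\epsilon_2\ne0$, then $\hat Z$ does not satisfy (9).

*Proof.* We show that $\mathcal B$ is a soliton solution with infinitely many solitons. By Lemma 1,

$$Z^{(2)}/Z\ \longrightarrow\ \exp\big[(\mathbf k\cdot\partial_a+\delta_{\xi'}-\partial_\hbar)\mathcal W\big].\tag{10}$$

The exponent is affine-linear in $(\mathbf k,t)$.

The remaining factor $\ell_{\mathbf k}Z^{(1)}$ is a sum over fixed points with $\lambda^{(2)}=\emptyset$. At $\epsilon_2=0$ their weights either contain differences of $a$'s or equal $\pm\hbar$ times a hook length. We may therefore set $s_2=1$ in the characters. Equations (6), (3) and (4) become

$$U=\sum_{i,\nu}\alpha_ie^{a_{i\nu}}\sum_{j\ge1}\big(s^{k_{i\nu}+\lambda^{(1)}_{i\nu,j}-j}-s^{-j}\big),\qquad(s-1)V=sU-\sum_{i,\nu}\alpha_ik_{i\nu}e^{a_{i\nu}},$$

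$$\hat T=\langle W,V\rangle+s^{-1}\langle V-U,W\rangle-\langle U,U\rangle .$$

Introduce sites $b=(i,\nu,n)$, $n\in\mathbb Z$, at positions $p_b=a_{i\nu}+n\hbar$. Give them charges $\gamma_b=\alpha_i$ for $n\ge0$ and $\gamma_b=-\alpha_i$ for $n<0$. The particle–hole correspondence identifies the pairs $(\mathbf k,\lambda^{(1)})$ with finite sets $S$ of sites, and $U=\sum_{b\in S}\gamma_be^{p_b}$.

Thus $U$, $\mathbf k$ and $V$ are additive in $S$. The only non-additive term of $\hat T$ is the off-diagonal part of $-\langle U,U\rangle$. Together with (10), this gives

$$\mathcal B_k=e^{L(t)}\sum_{S:\ \sum\gamma_b=k}\ \prod_{b\in S}c_b\,e^{(\gamma_b,\xi(p_b))}\prod_{\substack{b,b'\in S\\ b\ne b'}}(p_{b'}-p_b)^{\langle\gamma_b,\gamma_{b'}\rangle}.\tag{11}$$

Here $L$ is affine-linear, and $c_b$ is independent of $t$ and $S$. Since $c_b$ has order at least $|n|-1$ in $w$, finitely many sites contribute at each order. This proves that the limit exists.

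By (8), the sum in (11) is $\prod_b(1+c_bX_{\gamma_b}(p_b))\,\mathbf 1$. Since $X_\gamma(p)^2=0$, each factor is an exponential of loop algebra elements and preserves (9). One checks (9) after expanding the rational coefficients in the region $|p_1|\gg|p_2|\gg\cdots$. This proves the first assertion.

For the second, take $k=k'=0$ in (9) and expand to second order in $t_{i,1}-t'_{i,1}$. With $\partial=\partial/\partial t_{i,1}$ and $\gamma=\sum\gamma_j\alpha_j$, we get

$$\tau_0\partial^2\tau_0-(\partial\tau_0)^2+\sum_{\gamma>0}\gamma_i^2\,\tau_\gamma\tau_{-\gamma}=0 .$$

Put $\tau=\hat Z$ and keep only the time $t=t_{i,1}$. Take the part that is linear in $w_i$ and free of the other $w_j$. Only $\gamma=\alpha_i$ contributes, because $\operatorname{rk}V_j\ge k_j$.

The exponents of $t$ in this part of $\hat Z_0$ are $\epsilon_1$, $\epsilon_2$ and $a_{i\nu}-a_{i\nu'}+\epsilon_1+\epsilon_2$ with $\nu\ne\nu'$. The leading terms of $\hat Z_{\alpha_i}$ and $\hat Z_{-\alpha_i}$ have exponents $a_{i\nu}$ and $\epsilon_1+\epsilon_2-a_{i\nu}$. Their product contains $e^{(\epsilon_1+\epsilon_2)t}\sum_\nu\kappa_\nu w_i(a_{i\nu})$, with all $\kappa_\nu\neq0$. Nothing cancels this term unless $\epsilon_1\epsilon_2=0$. ∎

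## 4. Quantum curve and explicit form of the tau function

We next express $\mathcal B$ through the point observables on $\mathbb C^2$. These are collected in the normalized expectation values

$$Y_i(x)=\lim_{\epsilon_2\to0}\big\langle\mathrm e(E_{0,i}\,e^{-x})\big\rangle=(-x)^{N_i}+\cdots .$$

Their existence is shown in Step 1 below. Put

$$\psi_i=\prod_jY_j^{-\langle\alpha_i,\alpha_j\rangle},\qquad\theta_i=w_i\prod_jY_j^{-(\alpha_i,\alpha_j)},$$

$$\rho_{i,m}(x)=\psi_i(x+(m+1)\hbar)\prod_{l=1}^m\theta_i(x+l\hbar),\qquad u_m=e^{\rho_{1,m}f_1}\cdots e^{\rho_{r,m}f_r}.\tag{12}$$

Let $G$ be the adjoint group of $\mathfrak g$ and $G_+$ its positive unipotent subgroup. A subscript $i$ on a matrix denotes its image under the $i$-th root homomorphism from $SL_2$. Define the ordered products

$$M=\prod_{i=1}^r\begin{pmatrix}Y_i(x+\hbar)^{-1}&0\\1&Y_i(x+\hbar)\end{pmatrix}_{\!i},\qquad \mathrm{St}(P)=\prod_{i=1}^r\begin{pmatrix}0&-1\\1&P_i\end{pmatrix}_{\!i}.$$

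The second is Steinberg's section. Finally, let $\phi$ be the endomorphism of the group of $G_+$-valued loops given by $f(x)e_\gamma\mapsto w^\gamma(x)f(x-\hbar)e_\gamma$, where $w^\gamma=\prod w_i^{\gamma_i}$.

**Theorem 2.** There are a unique $G_+$-valued loop $n$ and unique series $P_i(x)$ such that

$$n^{-1}M\,\phi(n)=\mathrm{St}(P).\tag{13}$$

They are universal polynomials in shifts of the $Y_j^{\pm1}$ and $w_j$. At each order in $w$ the $P_i$ are polynomials in $x$, and

$$\boxed{\ \mathcal B=\cdots u_2\,u_1\,u_0\;\phi(n)\,\mathbf 1\ }\tag{14}$$

The product converges because $u_m-1$ has order $m$ in $w$. The polynomiality of the $P_i$ is a form of the quantum Seiberg–Witten equations of [15]. The new assertion is (14).

For one vertex, (13) is Baxter's relation, and the theorem reads

$$Y(x+\hbar)+\frac{w(x)}{Y(x)}=P(x),\qquad\mathcal B=\exp\big(-\operatorname{Res}\rho X_{-\alpha}\big)\exp\Big(\operatorname{Res}\frac wYX_\alpha\Big)\mathbf 1,\tag{15}$$

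with $\rho=\sum_m\rho_{1,m}$. As a check, take rank two, constant $w$ and $\xi_1=tx$. Then (15) gives $\mathcal B_0=1-wt^4/12+\cdots$, in agreement with [4].

The normal form (13) is the difference Drinfeld–Sokolov reduction [17]. We prove the version that we need. Let $c$ be the Coxeter element $\mathrm{St}(0)$.

**Lemma 2.** Work over any commutative $\mathbb Q$-algebra, and let $\phi$ be an endomorphism of $G_+$ preserving each root subgroup. For every $M\in G_+cG_+$ there is a unique $n\in G_+$ such that $n^{-1}M\phi(n)$ has the form $\mathrm{St}(P)$.

*Proof.* Let $\Delta_d$ be the set of positive roots $\beta$ with $c^j\beta<0$ for some $1\le j\le d$. It is the inversion set of an initial segment of a reduced word for the longest element, adapted to the quiver [18]. It therefore defines a subgroup $G_d$. We have $G_0=1$ and $G_d=G_+$ for large $d$, and the image of $\mathrm{St}$ is $cG_1$.

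A first transformation brings $M$ to the form $cg$, with $g\in G_d$ for some $d$. If $d\ge2$, factor $g=g_2g_1$, where $g_1\in G_1$ and $g_2$ involves only roots of $\Delta_d\setminus\Delta_1$. Then $g'=cg_2c^{-1}$ lies in $G_{d-1}$. Transforming by $g'$ gives $cg_1\phi(g')\in cG_{d-1}$. Iteration proves existence.

For uniqueness, suppose $n^{-1}cg\,\phi(n)=c\tilde g$ with $g,\tilde g\in G_1$ and $n\in G_d$, $d\geq1$. Then $c^{-1}nc=g\phi(n)\tilde g^{-1}\in G_d$, so $n\in G_{d-1}$. Hence $n=1$. ∎

The $i$-th factor of $M$ is $e^{e_i/Y_i(x+\hbar)}$ times the $i$-th factor of $\mathrm{St}(Y(x+\hbar))$. Moving the exponentials to the left shows that $M\in G_+\,\mathrm{St}(Y(x+\hbar))$. Lemma 2 and its proof now give the first two assertions of Theorem 2, and $P_i=Y_i(x+\hbar)+O(w)$.

For the rest we use the following results of Nakajima and Yoshioka [11, §1]. Put $C_m=\mathcal O_C((m+1)C)$. A framed sheaf is *$m$-stable* if it is torsion free off $C$ and $\operatorname{Hom}(E,C_m)=\operatorname{Hom}(C_{m-1},E)=0$.

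- The moduli spaces $\hat M^m$ are smooth, and $V$ and $V-U$ are represented by vector bundles on them. For given Chern classes and large $m$, they are the usual moduli spaces on the blowup.
- At flux zero, $\hat M^0$ is the moduli space on $\mathbb C^2$, with $U=0$. At negative flux it is empty.
- The map $E\mapsto E(C)$ identifies $\hat M^0$ with $\hat M^1$.
- For any tautological class $\Phi$, their Theorem 1.5 states that

$$\int_{\hat M^{m+1}}\Phi(E)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{\hat M^m}\operatorname{Res}_{z_1,\dots,z_j}\frac{\Phi\big(E+\sum_bC_me^{z_b}\big)\prod_{b\ne b'}(z_b-z_{b'})}{\prod_b\mathrm e\big(-\chi(E,C_m)e^{z_b}\big)\,\mathrm e\big(-\chi(C_m,E)e^{-z_b}\big)} .\tag{16}$$

In (16) the Chern character on the right is lowered by $j\,\mathrm{ch}\,C_m$, and the integrand is expanded in the $z_b^{-1}$. Our $z_b$ are the negatives of their variables.

We define $\hat Z$ in any chamber by the fixed point sum (5), allowing a different $m$ at each vertex. Let $\mathcal B^m$ be the limit of $\hat Z/Z$ when all vertices are $m$-stable.

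**Step 1: point observables factorize.** By (2), inserting $\exp\operatorname{tr}_{E_0}\zeta$ amounts to multiplying by $\exp\operatorname{tr}_W\zeta$ and replacing $w$ by $we^{-\eta}$, where

$$\eta(x)=\zeta(x+\epsilon_1+\epsilon_2)-\zeta(x+\epsilon_1)-\zeta(x+\epsilon_2)+\zeta(x)=O(\epsilon_2).$$

By Lemma 1, $Z(we^{-\eta})/Z(w)$ tends to the exponential of a linear form in $\zeta$. This proves that $Y_i$ exists. Now take any chamber in which $\hat Z/Z$ has a limit. The same substitution shows that, in this limit, every inserted $\mathrm{ch}_l(E_{0,i})$ may be replaced by its expectation value on $\mathbb C^2$. In particular $\mathrm e(E_{0,i}e^{-x})$ may be replaced by $Y_i(x)$.

**Step 2: walls act by root subgroups.** We cross the $m$-th wall one vertex at a time, in the order $r,r-1,\dots,1$. At vertex $i$ we apply (16), with torus-fixed sheaves at the other vertices. We include the bifundamental factors in $\Phi$ as Chern polynomials in an auxiliary mass $\mu$, expanded in $\mu^{-1}$.

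Their $z_b$-dependent parts are the Euler classes of $-\chi(E_j,C_m)e^{z_b+\mu}$ for $j\to i$, and of $-\chi(C_m,E_j)e^{\mu-z_b}$ for $i\to j$. In our order, $E_j$ is $m$-stable in the first case and $(m+1)$-stable in the second. By stability and Serre duality, only $\operatorname{Ext}^1$ is nonzero in either case. These factors are therefore polynomials in $z_b$ and $\mu$. There is no ambiguity in expanding them at large $z_b$, and we may set $\mu=0$.

The integrand of (16) is now the summand of (5) evaluated on $E+\sum C_me^{z_b}$, with $j$ zero weights omitted. Its ratio to the summand for $E$ has expansion coefficients that are polynomials in $\epsilon_1,\epsilon_2$, $\mathrm{ch}\,U$ and $\mathrm{ch}\,E_0$.

Terms with $j>0$ involve smaller values of the total rank of $2V-U$, which is nonnegative. By induction on this rank and Step 1, if $\hat Z/Z$ has a limit above the wall, then it has one below. The $m$-th wall changes nothing below order $m$ in $w$. Theorem 1 therefore gives the limit in all our chambers.

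To compute it, put $x_b=z_b-(m+1)\epsilon_1$. At $s_2=1$ the added sheaves change $U$ and $V$ by

$$U_*=-\alpha_i\sum_be^{x_b},\qquad V_*=\alpha_i(s+\dots+s^m)\sum_be^{x_b}.$$

By (2) and (4), they change $\hat T$ by

$$\langle E_0,V_*\rangle+s^{-1}\langle V_*-U_*,E_0\rangle-\langle U_*,U\rangle-\langle U,U_*\rangle-\langle U_*,U_*\rangle .$$

By Step 1, the first two terms and $\det_{V_*}(\varsigma w)$ contribute $\prod_b\rho_{i,m}(x_b)$. By (8), the other three and $e^{\operatorname{tr}_{U_*}\xi}$ contribute $\prod_bX_{-\alpha_i}(x_b)$. The sum over $j$ is $e^{\rho_{i,m}f_i}$. Thus

$$\mathcal B^{m+1}=u_m\mathcal B^m,\qquad\mathcal B=\cdots u_1u_0\,\mathcal B^0 .\tag{17}$$

**Step 3: the first chamber.** By (17) and Theorem 1, $\mathcal B^0$ is a tau function. It is supported on fluxes $k\ge0$, and $\mathcal B^0_0=1$.

Write $\mathcal B^0=g\mathbf 1$ with $g=1+O(x^{-1})$, and take the Gauss decomposition $g=n_0hn_-$. The vector $n_0^{-1}\mathcal B^0$ is supported on $k\geq0$ and has zero-flux component 1. It equals $hn_-\mathbf 1$, which is supported on $k\le0$. So it is $\mathbf 1$, and

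$$\mathcal B^0=n_0\mathbf 1,\qquad n_0\in G_+ .$$

**Step 4: twisting by $\mathcal O(C)$.** Write $w_i=\Lambda_i(1+p_{i,1}x+\dots+p_{i,d}x^d)$, with $d$ arbitrary. Invert the $\Lambda_i$ and work modulo an arbitrary power of the ideal generated by the $p$'s. Nothing is lost, since our assertions are polynomial in $p$ at each order in $\Lambda$. Now $w_i^{-1}$ and $\log w_i$ are polynomials in $x$, and $\phi$ is invertible.

The twist $E\mapsto E(C)$ preserves $\hat T$. By (3) it acts as

$$V\mapsto V-U,\qquad U\mapsto(s_1^{-1}+s_2^{-1}-1)U-(s_1s_2)^{-1}E_0 .$$

By Step 1 this gives $\mathcal B^1=\mathcal S\mathcal B^0$, where

$$(\mathcal S\tau)_{k-N}[\xi]=\exp\Big(-\sum_i\operatorname{Res}\,\xi_i(x-\hbar)\,\partial_x\log Y_i(x)\Big)\;\tau_k[\xi(\cdot-\hbar)-\log(\varsigma w)] .$$

Substitution in (8) shows that $\mathcal SX_\gamma(x)\mathcal S^{-1}=\theta^{-\gamma}(x)X_\gamma(x-\hbar)$.

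Let $D$ and $\bar w$ be the diagonal loops with $\alpha_i(D)=\theta_i$ and $\alpha_i(\bar w)=w_i$. Modulo the centre, conjugation by $\mathcal S$ thus sends a loop $y(x)$ to $D(x+\hbar)^{-1}y(x+\hbar)D(x+\hbar)$. Comparing the stabilizers of the two sides of $u_0n_0\mathbf 1=\mathcal Sn_0\mathbf 1$, we find that

$$A=n_0(x+\hbar)^{-1}D(x+\hbar)\,u_0(x)\,n_0(x)$$

normalizes $\mathfrak g[x]$. So $A$ is a polynomial loop.

In $D(x+\hbar)u_0$, move each coroot factor $Y_j^{-\alpha_j}$ of $D$ to the right, past the factors of $u_0$ with $i<j$. This removes $Y_j$ from $\psi_i$ for each arrow $i\to j$, and gives

$$D(x+\hbar)\,u_0=\bar w(x+\hbar)\,M .$$

Put $n_0=\phi(n_1)$. Then $n_1^{-1}M\phi(n_1)=\bar w(x+\hbar)^{-1}A$ is a polynomial loop.

The set $G_+cG_+$ is closed in $G$, being an orbit of a unipotent group. Our polynomial loop therefore lies in it over the ring of polynomials. Lemma 2 over that ring gives a polynomial loop $n_2\in G_+$ that brings it to the form $\mathrm{St}(P)$, with polynomial $P_i$.

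By uniqueness over Laurent series, $n=n_1n_2$. Since $\phi(n_2)$ fixes $\mathbf 1$, we get $\mathcal B^0=\phi(n)\mathbf 1$. With (17), this proves Theorem 2. ∎

The loop $g=\cdots u_1u_0\phi(n)$ has a spectral meaning. From (12) we have $D(x+\hbar)^{-1}u_m(x+\hbar)D(x+\hbar)=u_{m+1}(x)$, and hence

$$g(x+\hbar)\,\bar w(x+\hbar)\,\mathrm{St}(P(x))=D(x+\hbar)\,g(x).$$

So $g$ is a formal solution diagonalizing the quantum curve at $x=\infty$. It replaces the Krichever data of [5].

We also obtain the analogue of the Fintushel–Stern polynomials.

**Corollary.** Suppose the theory is asymptotically free, that is, $\deg w_i<(N,\alpha_i)$ for all $i$. Then each Taylor coefficient of $\mathcal B_k(t)$ is a polynomial over $\mathbb Q$ in $\hbar$ and the coefficients of the $P_i$ and $w_i$.

*Proof.* Rescale $Y_j\mapsto\kappa_jY_j$, and rescale the $w_i$ so that the $\theta_i$ are fixed. This conjugates $D(x+\hbar)u_0$ by a constant diagonal element. By uniqueness, $P_i$ is multiplied by a character of $\kappa$, which is $\kappa_i$ since $P_i=Y_i(x+\hbar)+O(w)$.

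Ignoring shifts, each monomial of $P_i-Y_i(x+\hbar)$ is therefore $Y_i$ times a nonempty product of $\theta_j$'s. It has degree less than $N_i$ in $x$. Iteration then expresses the coefficients of the $Y_i$ polynomially through $\hbar$ and those of $P$ and $w$.

Insert this in (14). Give $x$, $a$ and $\hbar$ degree one and $w_i(x)$ degree $(N,\alpha_i)$. Each Taylor coefficient is homogeneous, and all the generators have positive degree. So only finitely many terms occur. ∎

## 5. Contact terms and prepotential

We now return to $\hbar=0$, following the expansion method of [7]. By Lemma 1,

$$\epsilon_1\epsilon_2\log Z=F+(\epsilon_1+\epsilon_2)H+O(\epsilon^2),$$

where $F$ is the instanton prepotential. Put $\mathcal D=\mathbf k\cdot\partial_a+\delta_{\xi'}$. The $F$-part of $\log(Z^{(1)}Z^{(2)}/Z)$ is minus a second divided difference at $0,\epsilon_1,\epsilon_2$. The limit of the whole expression is

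$$-\tfrac12\mathcal D^2F+\tfrac12\delta_{\xi''}F+\mathcal DH+\text{const}.$$

At $\epsilon_1=\epsilon_2=0$, the logarithm of $\ell_{\mathbf k}$ is $\sum k_{i\nu}\xi_i(a_{i\nu})$ plus a $t$-independent quadratic polynomial in $\mathbf k$. Hence

$$\mathcal B_k\big|_{\hbar=0}=e^{-\mathcal C(\xi)+L_0(t)}\sum_{|\mathbf k|=k}\exp\big(q(\mathbf k)+\mathbf k\cdot\partial_a\mathcal P_\xi\big),\tag{18}$$

$$\mathcal C(\xi)=\tfrac12\delta_{\xi'}^2F,\qquad\mathcal P_\xi=\operatorname{tr}_W\Xi-\delta_{\xi'}F,\qquad\Xi'=\xi .$$

Here $q$ is a $t$-independent quadratic polynomial and $L_0$ is affine-linear. By Step 1, $\mathcal P_\xi$ is the expectation value of the point observable $\operatorname{tr}_{E_0}\Xi$.

Thus (18) has the form (1), and the contact terms are second derivatives of the prepotential in the higher couplings. Equation (9) does not involve $\hbar$, so (18) is a tau function for every ADE quiver.

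For one vertex, Takasaki's residue formula also follows; compare [8]. Assume asymptotic freedom and write $\delta=\delta_{\xi'}$. The curve is $y^2=P^2-4w$, with $y=Y-w/Y$. Differentiating $Y+w/Y=P$ gives

$$d\Omega:=\tfrac12d\xi-\delta\log Y\,dx=\frac{\xi'P-2\,\delta P}{2y}\,dx .$$

By Step 1, each order of $\delta\log Y$ in $w$ is the $x$-derivative of a rational function vanishing at infinity. So $d\Omega$ has zero periods around the cuts at the $a_{1\nu}$. Its only poles are at the two points $\infty_\pm$, where its singular parts are $df^\pm$ with $f^\pm=\pm\xi/2$. It is therefore the normalized differential of [5].

Step 1 also gives $\mathcal P_\xi=\operatorname{Res}\,\Xi\,\partial_x\log Y$. Applying $\delta$ and integrating by parts, we obtain

$$\mathcal C(\xi)=\tfrac12\operatorname{Res}\,\xi\,\delta\log Y=\frac12\sum_\pm\frac1{2\pi i}\oint_{\infty_\pm}f^\pm\,d\Omega .$$

This is the relation $\mathcal C_{mn}=-\frac12q_{mn}$ conjectured in [5], where $q_{mn}$ are the Gaussian coefficients of the algebro-geometric tau function. It holds for 2-observables of every degree.

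## 6. Conclusion

The hierarchy behind the multi-time blowup formula is determined by the quiver. The ranks, masses and Coulomb moduli only select a solution. The Toda hierarchy of Takasaki's conjecture is the case $A_1$.

The tau function property is exact when one rotation parameter vanishes and fails otherwise. Each wall on the blowup acts by a root subgroup of the loop group. The twist by $\mathcal O(C)$ then identifies the solution with that of the quantum curve.

Our proofs concern formal instanton series of framed sheaves, single-trace observables and quivers of finite type. We have not addressed convergence, affine quivers or the transfer of (14) to compact four-manifolds.
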